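\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PSL}{\mathsf{PSL}_2(\mathbb{Z})}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\inv}{^{-1}}

\title{A short proof of two generic properties\\ of subgroups of the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bassino, Nicaud and Weil proved that a uniformly random subgroup of $\PSL$ whose Stallings graph has $n$ vertices is almost malnormal, or non-parabolic, with probability $\bigO(n^{-\alpha})$ for every $\alpha<\frac16$. We give a short proof, with better bounds.

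Almost malnormality is ruled out by counting pairs of vertices, and turns out to have probability $\bigO(n^{-cn})$ for some $c>0$. A parabolic element is found by revealing the edges of the graph one at a time, and the probability of failure is bounded by a telescoping product.
\end{abstract}

\section{Introduction}

Each finitely generated subgroup $H$ of the modular group $\PSL=\langle a,b\mid a^2=b^3=1\rangle$ is encoded by a finite graph $\Gamma(H)$, its \emph{Stallings graph} \cite{Stallings,KMW}. The number of vertices of this graph is the \emph{size} of $H$. There are finitely many subgroups of each size, so one may draw one uniformly and ask what it looks like.

A subgroup $H$ is \emph{almost malnormal} when $H\cap g\inv Hg$ is finite for all $g\notin H$, and \emph{non-parabolic} when it contains no conjugate of a non-trivial power of $ab$. The main result of Bassino, Nicaud and Weil \cite[Proposition~5.1 and Theorem~5.2]{BNW} is that, in size $n$, each of these properties has probability $\bigO(n^{-\alpha})$ for every $0<\alpha<\frac16$, both among all subgroups and among the cyclically reduced ones. We reprove this result, with the bounds $\bigO(n^{-cn})$ for almost malnormality and $\bigO(n^{-1/6})$ for non-parabolicity.

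The choice of distribution matters. A subgroup generated by a few long random words is almost malnormal with high probability (Maher and Sisto \cite{MS}). In free groups too, malnormality is generic for random generators (Jitsukawa \cite{Jitsukawa}) and negligible for random Stallings graphs (Bassino, Martino, Nicaud, Ventura and Weil \cite{BMNVW}).

The proof in \cite{BNW}, the only earlier one we know, derives both bounds from the existence of a short cycle labeled by a proper power of $ab$. It reduces $\Gamma(H)$ to a regular graph, its silhouette, by a confluent rewriting system, and shows that this reduction preserves uniformity and deletes few vertices. It then finds a short cycle in the silhouette by inclusion-exclusion over families of overlapping cycles, and lifts this cycle to $\Gamma(H)$. We replace these steps by two observations about the graph itself.
\begin{itemize}
\item To contradict almost malnormality, any word of infinite order which fixes two vertices will do. Such a word exists in \emph{every} graph with few loops and few isolated $b$-edges, because $\frac12+\frac13<1$.
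\item To obtain a parabolic element, a cycle labeled by any positive power of $ab$ will do. If the $a$-edges are revealed in a suitable order, a step taken with $r$ vertices still unmatched closes such a cycle with probability at least $\frac1{r-1}$, until $r$ drops to about $n^{2/3}$.
\end{itemize}

Both tools are classical. Reading words on pairs of vertices is Stallings's fiber product construction \cite{Stallings}, which underlies the usual criteria for malnormality (see \cite{KM,Jitsukawa} and \cite[Proposition~5.5]{BNW}). Our count is an estimate of the Euler characteristic of this product. Revealing a random gluing of polygons edge by edge appears in the work of Brooks and Makover \cite{BM} and of Pippenger and Schleich \cite{PS}. It was developed as a \emph{peeling process} by Budzinski, Curien and Petri \cite{BCP1,BCP2}, and the two ways of closing a cycle that we use are those listed in \cite[Section~4.1]{BCP2}. Our contribution is to notice that the count suffices here, and to choose a peeling order for which the estimate is immediate. Finer results on the cycles of $ab$ are known when $a$ and $b$ act as permutations (Gamburd \cite{Gamburd}, Chmutov and Pittel \cite{CP}, Puder and Zimhoni \cite{PZ}). This corresponds to subgroups of finite index, and we do not use them.

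We rely on two outside results: the description of Stallings graphs, and the textbook estimate for the coefficients of the exponential of a polynomial. No result of \cite{BNW} is used.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:model} reduces the problem to graphs whose $a$-edges and $b$-edges are independent, and Section~\ref{sec:peeling} describes the peeling of these graphs. The main results, Theorems~\ref{thm:parabolic} and~\ref{thm:malnormal}, are proved in Sections~\ref{sec:parabolic} and~\ref{sec:malnormal}.

Section~\ref{sec:short} is a complement, on which the main results do not depend. It shows that peeling also yields the technical theorem on short cycles \cite[Theorem~5.3]{BNW}, in the wider range $\alpha\le\frac13$.

\section{Preliminaries}\label{sec:prelim}

The Schreier graph of a subgroup $H\le\PSL$ has the cosets $Hg$ as vertices, an undirected $a$-edge between $Hg$ and $Hga$, and a $b$-edge from $Hg$ to $Hgb$. Crossing a $b$-edge backwards reads $b\inv$. The Stallings graph $\Gamma(H)$ is the subgraph, rooted at $H$, formed by the closed paths at $H$ whose labels alternate between $a$ and $b^{\pm1}$. In particular,
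\begin{equation}\label{eq:closed}
\text{if $w$ labels a closed path at the vertex $Hg$ of $\Gamma(H)$, then $gwg\inv\in H$.}
\end{equation}
By \cite[Sections~2.1 and~2.2]{BNW21}, the map $H\mapsto\Gamma(H)$ is a bijection from the finitely generated subgroups to the isomorphism classes of finite connected rooted graphs such that
\begin{enumerate}
\item[(i)] the $a$-edges form a vertex-disjoint union of loops and undirected edges;
\item[(ii)] the $b$-edges form a vertex-disjoint union of loops, single directed edges (called \emph{isolated}) and directed triangles;
\item[(iii)] every vertex other than the root meets an $a$-edge and a $b$-edge.
\end{enumerate}
The subgroup is \emph{cyclically reduced} if the root also meets both kinds of edges.

Let $\Gamma$ be a graph satisfying (i) and (ii). We write $\ell_2$, $\ell_3$ and $k_3$ for its numbers of $a$-loops, $b$-loops and isolated $b$-edges, and we call
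\[ d=\ell_2+\ell_3+k_3 \]
its \emph{defect}. The graph obtained by erasing all the loops of $\Gamma$ is denoted by $\Gamma^-$. Reading a word $w$ defines a partial injection $v\mapsto vw$ on the vertices. An \emph{$ab$-cycle of size $m$} is a cycle of the partial injection $v\mapsto vab$ with exactly $m$ elements.

\section{Probabilistic properties of graphs with independent edge sets}\label{sec:model}

Let $\calG_n$ be the set of graphs on $[n]=\{1,\dots,n\}$ which satisfy (i) and (ii), and in which every vertex meets both kinds of edges. These graphs have no root and need not be connected. The symbols $\Prob$ and $\E$ refer to a uniform element $\Gamma$ of $\calG_n$. Its $a$-edges and its $b$-edges are independent. This model and the facts in this section come, in substance, from \cite{BNW21}. We include proofs for completeness.

\begin{lemma}\label{lem:model}
We have $\E\,d=\bigO(n^{2/3})$, and $\Prob(d>n/24)=\bigO(n^{-cn})$ for some $c>0$. Moreover, $\Gamma$ is connected with probability tending to $1$.
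\end{lemma}

\begin{proof}
There are $n!A_n$ choices for the $a$-edges and $n!B_n$ for the $b$-edges, where
\[ \sum_n A_nz^n=e^{z+z^2/2}\qquad\text{and}\qquad\sum_n B_nz^n=e^{z+z^2+z^3/3}. \]
The saddle-point formula (Hayman \cite{Hayman}, see \cite[Section~VIII.5]{FS}) states that, if $Q$ is a polynomial of degree $k$ with non-negative coefficients and $Q'(0)>0$, then
\[ [z^n]\,e^{Q(z)}\sim\frac{e^{Q(t_n)}\,t_n^{-n}}{\sqrt{2\pi kn}},\qquad\text{where $t_n>0$ and $t_nQ'(t_n)=n$.} \]
As $t_n$ minimizes $e^{Q(t)}t^{-n}$, the quotient of the numerators for $n-1$ and for $n$ lies between $t_{n-1}$ and $t_n$. Hence
\begin{equation}\label{eq:ratios}
A_{n-1}/A_n\sim n^{1/2}\qquad\text{and}\qquad B_{n-1}/B_n\sim n^{1/3}.
\end{equation}

Counting graphs with $j$ marked loops, or $j$ marked isolated $b$-edges, gives
\[ \E\binom{\ell_2}{j}=\frac{A_{n-j}}{j!\,A_n},\qquad \E\binom{\ell_3}{j}=\frac{B_{n-j}}{j!\,B_n},\qquad \E\binom{k_3}{j}=\frac{B_{n-2j}}{j!\,B_n}\qquad(j\le n/2). \]
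By \eqref{eq:ratios}, all three are at most $(Cn^{2/3})^j/j!$ for an absolute constant $C$. The case $j=1$ bounds $\E\,d$. If $d>n/24$, one of $\ell_2,\ell_3,k_3$ is at least $j=\lceil n/72\rceil$. By Markov's inequality and $j!\ge(j/e)^j$, this has probability at most $3\,(72eCn^{-1/3})^j$, which is $\bigO(n^{-cn})$ for any $c<\frac1{216}$.

Finally let $U_n=|\calG_n|/n!=n!A_nB_n$ and $\rho_n=U_n/U_{n-1}$, so that $U_0=1$ and $\rho_n\sim n^{1/6}$. A disconnected graph splits into two graphs with $j$ and $n-j$ vertices, where $1\le j\le n/2$. Thus
\[ \Prob(\Gamma\text{ is disconnected})\le\sum_{1\le j\le n/2}\frac{U_jU_{n-j}}{U_n}=\sum_{1\le j\le n/2}\ \prod_{i=1}^j\frac{\rho_i}{\rho_{n-j+i}}. \]
Here $n-j+i\ge\max(2i,n/2)$. Since $2^{-1/6}<0.9$, all the factors are at most $0.9$ when $n$ is large, and the factor with $i=1$ is $\bigO(n^{-1/6})$ uniformly in $j$. The sum is therefore $\bigO(n^{-1/6})$.
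\end{proof}

From now on, a \emph{random subgroup of size $n$} is drawn uniformly either among all subgroups of size $n$, or among the cyclically reduced ones. Every statement holds for both distributions.

\begin{lemma}\label{lem:transfer}
Let $H$ be a random subgroup of size $n$, with $n$ large enough. For every isomorphism-invariant property of unrooted edge-labeled graphs, the probability that $\Gamma(H)^-$ has the property is at most $3\,\Prob(\Gamma^-\text{ has the property})$.
\end{lemma}

\begin{proof}
Let $\kappa_n$ be the number of connected graphs in $\calG_n$. Every vertex of a Stallings graph is reached by reading a word from the root, so no non-trivial automorphism fixes the root. Each subgroup of size $n$ thus corresponds to exactly $n!$ rooted graphs on $[n]$, and the cyclically reduced subgroups account for $n\kappa_n$ such graphs. For either distribution, we are drawing uniformly from at least $n\kappa_n$ rooted graphs.

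As $n\ge2$, at most one label is missing at the root. Add a loop with the missing label, if there is one, and forget the root. This yields a connected $\Gamma\in\calG_n$ with $\Gamma^-\cong\Gamma(H)^-$. No vertex of $\Gamma$ has two loops, so the rooted graph is recovered from $\Gamma$ by naming the root and saying whether a loop was added. Each $\Gamma$ therefore arises at most $2n$ times. This proves the statement with the factor $2|\calG_n|/\kappa_n$, which tends to $2$ by Lemma~\ref{lem:model}.
\end{proof}

\section{Peeling a random graph}\label{sec:peeling}

The \emph{frame} of $\Gamma\in\calG_n$ consists of its $b$-edges and its $a$-loops. It determines $d$. Given the frame, the other $a$-edges form a uniform perfect matching of the $N=n-\ell_2$ vertices without an $a$-loop. We reveal this matching one edge at a time, and call \emph{free} those of the $N$ vertices whose mate is still unknown. To \emph{peel} a free vertex is to reveal its mate. If $r$ vertices are free, and the peeled vertex is chosen as a function of what is already known, then its mate is uniform among the other $r-1$ free vertices. The successive values of $r$ are $N,N-2,\dots,2$.

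At any stage, let $\pi$ be the partial injection of $[n]$ defined by reading $ba$ in the known part of $\Gamma^-$. A free vertex $x$ is not in the image of $\pi$. So the sequence $x,\pi(x),\pi^2(x),\dots$ has no repetition and stops at some vertex $u=\pi^{m-1}(x)$, and the sequences of distinct free vertices are disjoint. There are three possible reasons for stopping at $u$:
\begin{itemize}
\item no $b$-edge of $\Gamma^-$ leaves $u$, which is the case for $\ell_3+k_3$ vertices $u$;
\item $ub$ has an $a$-loop in $\Gamma$, which is the case for at most $\ell_2$ vertices $u$;
\item $ub$ is free.
\end{itemize}
In the last case we set $\varphi(x)=ub$ and call $m$ the \emph{weight} of $x$. The word $b(ab)^{m-1}$ then leads from $x$ to $\varphi(x)$ in $\Gamma^-$. By construction,
\begin{equation}\label{eq:phi}
\text{$\varphi$ is a partial injection of the free vertices, undefined on at most $d$ of them.}
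\end{equation}

\begin{proposition}\label{prop:peeling}
Given the frame, the probability that $\Gamma^-$ has no $ab$-cycle is at most $\sqrt{(2d+1)/n}$.
\end{proposition}

\begin{proof}
We may assume that $N\ge d+2$, since otherwise $n\le2d+1$. Suppose that $r\ge d+2$ vertices are free. By \eqref{eq:phi}, $\varphi$ is defined on at least two of them. So there are free vertices $x\ne y$ such that
\[ \varphi(x)=y,\qquad\text{or else}\qquad\varphi(x)=x\ \text{ and }\ \varphi(y)=y. \]
In both cases, an $a$-edge between $x$ and $y$ would close a path labeled by a positive power of $ab$. Peel $x$: its mate is $y$ with probability $\frac1{r-1}$.

Do this at each step with $r\ge d+2$. If $\Gamma^-$ has no $ab$-cycle, all these attempts fail. As $r(r-2)\le(r-1)^2$, the probability that they do is
\[ \prod_{\substack{d+2\le r\le N\\ r\text{ even}}}\frac{r-2}{r-1}\ \le\prod_{\substack{d+2\le r\le N\\ r\text{ even}}}\sqrt{\frac{r-2}{r}}\ \le\ \sqrt{\frac{d+1}{N}}\ \le\ \sqrt{\frac{d+1+\ell_2}{N+\ell_2}}\ \le\ \sqrt{\frac{2d+1}{n}}. \qedhere \]
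\end{proof}

\section{Generic properties of subgroups of \texorpdfstring{$\PSL$}{PSL2(Z)}}\label{sec:generic}

We can now prove the two main results.

\begin{theorem}\label{thm:parabolic}
Among the subgroups of $\PSL$ of size $n$, and among the cyclically reduced ones, the proportion of non-parabolic subgroups is $\bigO(n^{-1/6})$.
\end{theorem}

\begin{theorem}\label{thm:malnormal}
There exists $c>0$ such that, among the subgroups of $\PSL$ of size $n$, and among the cyclically reduced ones, the proportion of almost malnormal subgroups is $\bigO(n^{-cn})$.
\end{theorem}

\subsection{Non-parabolic subgroups}\label{sec:parabolic}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
If $H$ is non-parabolic, then $\Gamma(H)^-$ has no $ab$-cycle, by \eqref{eq:closed}. By Lemma~\ref{lem:transfer}, Proposition~\ref{prop:peeling} and Lemma~\ref{lem:model}, this has probability at most
\[ 3\,\E\sqrt{\frac{2d+1}{n}}\ \le\ 3\sqrt{\frac{2\,\E\,d+1}{n}}\ =\ \bigO(n^{-1/6}). \qedhere \]
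\end{proof}

\subsection{Almost malnormal subgroups}\label{sec:malnormal}

The key statement here involves no randomness.

\begin{proposition}\label{prop:pairs}
Let $n\ge2$ and let $\Gamma\in\calG_n$ have defect $d\le n/24$. Then some word $w=ab^{\varepsilon_1}\cdots ab^{\varepsilon_m}$, with $m\ge1$ and $\varepsilon_i=\pm1$, labels closed paths at two distinct vertices of $\Gamma^-$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of ordered pairs of distinct vertices, on which we read words coordinatewise in $\Gamma^-$. A pair in which neither entry has an $a$-loop lies in an \emph{$a$-orbit} of exactly $2$ pairs. A pair whose entries both lie on $b$-triangles lies in a \emph{$b$-orbit} of exactly $3$ pairs. Altogether there are at most $(\frac12+\frac13)|\Omega|=\frac56|\Omega|$ such orbits.

At most $\ell_2+\ell_3+2k_3\le n/12$ vertices have an $a$-loop or lie on no $b$-triangle. So at least $(1-\frac2{12})|\Omega|=\frac56|\Omega|$ pairs lie in an orbit of each kind. Regard each of these pairs as an edge joining its $a$-orbit to its $b$-orbit. We obtain a non-empty bipartite multigraph with at least as many edges as nodes, which must contain a cycle.

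The edges of this cycle are distinct pairs $e_1,\dots,e_{2m}$, where $e_{2i-1}$ and $e_{2i}$ share an $a$-orbit, and $e_{2i}$ and $e_{2i+1}$ share a $b$-orbit (with $e_{2m+1}=e_1$). Thus $e_{2i}=e_{2i-1}a$ and $e_{2i+1}=e_{2i}b^{\varepsilon_i}$ for some $\varepsilon_i=\pm1$. The corresponding word $w$ fixes both entries of $e_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:malnormal}]
A word $w$ of the above form has infinite order, since its positive powers are non-empty normal forms in the free product $\langle a\rangle*\langle b\rangle$. Suppose that it labels closed paths at two distinct vertices $Hg$ and $Hh$ of $\Gamma(H)$, and let $f=hg\inv\notin H$. By \eqref{eq:closed}, $gwg\inv$ lies in $H\cap f\inv Hf$, so $H$ is not almost malnormal. By Lemma~\ref{lem:transfer}, Proposition~\ref{prop:pairs} and Lemma~\ref{lem:model}, the probability that $\Gamma(H)^-$ admits no such word is at most $3\,\Prob(d>n/24)=\bigO(n^{-cn})$.
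\end{proof}

\subsection{A complement: short \texorpdfstring{$ab$}{ab}-cycles}\label{sec:short}

The main results are now proved. With a more careful peeling order, each step has two chances of success instead of one, and the size of the cycle can be controlled.

\begin{theorem}\label{thm:short}
Let $0<\alpha\le\frac13$ and let $H$ be a random subgroup of size $n$. With probability $1-\bigO(n^{-\alpha})$, the graph $\Gamma(H)$ has an $ab$-cycle whose size lies in $[2,n^\alpha]$. In particular, the bound in Theorem~\ref{thm:parabolic} improves to $\bigO(n^{-1/3})$.
\end{theorem}

The two chances for a vertex $x$ are $\varphi(x)$ and $\varphi\inv(x)$. They coincide on the cycles of $\varphi$ of length $1$ or $2$, which are the loops and bigons of \cite{BCP1}. As in that paper, we need to know that these are rare.

\begin{lemma}\label{lem:bigons}
Fix a frame and a rule for choosing the peeled vertices. Let $Z$ be the maximum, over all stages, of the number of cycles of $\varphi$ of length at most $2$. Then $Z$ has expectation $\bigO(\log n)$, uniformly in the frame and the rule.
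\end{lemma}

\begin{proof}
Initially the cycles of $\varphi$ are $b$-triangles. When an edge $\{x,y\}$ is revealed, a path which used to stop at $x$ continues from $y$, and conversely. So the new $\varphi$ is obtained by following the old one with the transposition $(x\ y)$, and then skipping $x$ and $y$ in the resulting paths and cycles.

Suppose that $x$ and $y$ lie in different components of $\varphi$. A new cycle can then appear only if both components are cycles, of lengths $p$ and $q$ say. It replaces them and has length $p+q-2$, which is at least $4$ unless $p\le2$ or $q\le2$. So the number of cycles of length at most $2$ does not increase.

If $x$ and $y$ lie in the same component, each new cycle consists of the vertices met strictly between $x$ and $y$, or strictly between $y$ and $x$. So the number of new cycles of length at most $2$ is bounded by the number of $i\in\{\pm2,\pm3\}$ with $y=\varphi^i(x)$, which has expectation at most $\frac4{r-1}$. Summing over $r$ gives the result.
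\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $M=n^\alpha$. We show that, given the frame, $\Gamma^-$ has no $ab$-cycle of size in $[2,M]$ with probability $\bigO(d/n+1/M)$, uniformly in the frame. The theorem then follows from Lemmas~\ref{lem:model} and~\ref{lem:transfer}. All probabilities below are conditional on the frame, and we may assume that $n$ is large and $d\le n/24$.

\smallskip\noindent\emph{The rule.}
Call a free vertex $x$ \emph{good} if $\varphi(x)$ and $\varphi\inv(x)$ are defined and distinct (hence distinct from $x$), and the weights of $x$ and $\varphi\inv(x)$ lie in $[2,M]$. When a good vertex $x$ is peeled, its mate is $\varphi(x)$ or $\varphi\inv(x)$ with probability $\frac2{r-1}$. We call this a \emph{success}: it closes an $ab$-cycle whose size is one of the two weights.

Let $S$ consist of one vertex from each $b$-triangle without an $a$-loop, so that $s=|S|\ge n/3-d\ge n/4$. At each step we peel a free vertex outside $S$ if there is one, otherwise a good vertex if there is one, and otherwise any free vertex.

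\smallskip\noindent\emph{Two unlikely events.}
Let $X$ be the number of $a$-edges with both ends in $S$. Then
\[ \E X=\frac{\binom s2}{N-1}\ge\frac n{40}\qquad\text{and}\qquad\E\,X(X-1)=\frac{\binom s2\binom{s-2}2}{(N-1)(N-3)}\le(\E X)^2, \]
the last inequality because $s\le N$. So the variance of $X$ is at most $\E X$, and Chebyshev's inequality gives $\Prob(2X<n/40)=\bigO(1/n)$. By Lemma~\ref{lem:bigons} and Markov's inequality, we also have $\Prob(Z>n/M)=\bigO(Mn\inv\log n)=\bigO(1/M)$.

\smallskip\noindent\emph{The product.}
Suppose that neither event occurs, and consider a step with $r\le n/40\le2X$. The rule reveals the edges inside $S$ last, so all free vertices lie in $S$. No $b$-edge has both ends in $S$, so all weights are at least $2$. The weights are the cardinalities of disjoint subsets of $[n]$, so at most $n/M$ of them exceed $M$. In view of \eqref{eq:phi}, the number of free vertices which are not good is at most
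\[ 2d+2n/M+2Z\ \le\ K,\qquad\text{where } K=2d+4n/M. \]

Consequently, if $\Gamma^-$ has no $ab$-cycle of size in $[2,M]$, then either one of the two unlikely events occurs, or every step with $K<r\le n/40$ peels a good vertex without success. The latter event has probability at most
\[ \prod_{\substack{K<r\le n/40\\ r\text{ even}}}\frac{r-3}{r-1}\ \le\ \frac{K}{n/40-3}\ =\ \bigO\Big(\frac dn+\frac1M\Big), \]
where the inequality also holds if the product is empty.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BMNVW}
F.~Bassino, A.~Martino, C.~Nicaud, E.~Ventura, and P.~Weil.
Statistical properties of subgroups of free groups.
{\em Random Struct. Algorithms}, 42(3):349--373, 2013.

\bibitem{BNW21}
F.~Bassino, C.~Nicaud, and P.~Weil.
Statistics of subgroups of the modular group.
{\em Int. J. Algebra Comput.}, 31(8):1691--1751, 2021.

\bibitem{BNW}
F.~Bassino, C.~Nicaud, and P.~Weil.
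Silhouettes and generic properties of subgroups of the modular group.
{\em Groups Geom. Dyn.}, 2025, doi:10.4171/GGD/897.
Statement numbers refer to \texttt{arXiv:2311.08021}.

\bibitem{BM}
R.~Brooks and E.~Makover.
Random construction of Riemann surfaces.
{\em J. Differential Geom.}, 68(1):121--157, 2004.

\bibitem{BCP1}
T.~Budzinski, N.~Curien, and B.~Petri.
Universality for random surfaces in unconstrained genus.
{\em Electron. J. Combin.}, 26(4), 2019. \texttt{arXiv:1902.01308}.

\bibitem{BCP2}
T.~Budzinski, N.~Curien, and B.~Petri.
The diameter of random Belyi surfaces.
{\em Algebr. Geom. Topol.}, 21:2929--2957, 2021. \texttt{arXiv:1910.11809}.

\bibitem{CP}
S.~Chmutov and B.~Pittel.
On a surface formed by randomly gluing together polygonal discs.
{\em Adv. in Appl. Math.}, 73:23--42, 2016.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
{\em Analytic combinatorics}.
Cambridge University Press, 2009.

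\bibitem{Gamburd}
A.~Gamburd.
Poisson-Dirichlet distribution for random Belyi surfaces.
{\em Ann. Probab.}, 34(5):1827--1848, 2006.

\bibitem{Hayman}
W.~K. Hayman.
A generalisation of Stirling's formula.
{\em J. Reine Angew. Math.}, 196:67--95, 1956.

\bibitem{Jitsukawa}
T.~Jitsukawa.
Malnormal subgroups of free groups.
In {\em Computational and statistical group theory}, volume 298 of {\em Contemp. Math.}, pages 83--95. Amer. Math. Soc., 2002.

\bibitem{KM}
I.~Kapovich and A.~Myasnikov.
Stallings foldings and subgroups of free groups.
{\em J. Algebra}, 248(2):608--668, 2002.

\bibitem{KMW}
O.~Kharlampovich, A.~Miasnikov, and P.~Weil.
Stallings graphs for quasi-convex subgroups.
{\em J. Algebra}, 488:442--483, 2017.

\bibitem{MS}
J.~Maher and A.~Sisto.
Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings.
{\em Int. Math. Res. Not. IMRN}, 13:3941--3980, 2019.

\bibitem{PS}
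N.~Pippenger and K.~Schleich.
Topological characteristics of random triangulated surfaces.
{\em Random Struct. Algorithms}, 28(3):247--288, 2006.

\bibitem{PZ}
D.~Puder and T.~Zimhoni.
Local statistics of random permutations from free products.
\texttt{arXiv:2203.12250}, 2022.

\bibitem{Stallings}
J.~R. Stallings.
Topology of finite graphs.
{\em Invent. Math.}, 71(3):551--565, 1983.

\end{thebibliography}
}

\end{document}
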